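\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\re}{\mathrm e}
\newcommand{\ri}{\mathrm i}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{{L^2(\pO)\to L^2(\pO)}}
\newcommand{\LH}{{L^2(\pO)\to H^1(\pO)}}

\begin{document}
\title{The acoustic single-layer operator on rough boundaries: the sharp bound beyond the Dini class, and a super-logarithmic loss on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Galkowski and Spence proved that, on a piecewise smooth boundary, the Helmholtz single-layer operator has $L^2\to H^1$ norm $O(k^{1/2}\log k)$. We prove the sharp bound $O(k^{1/2})$, in every dimension, on piecewise $C^1$ boundaries whose normal has modulus of continuity $O((\log 1/s)^{-1/2})$. This condition is weaker than the Dini and square-Dini conditions. In two dimensions the sharp bound is known to hold on every Lipschitz boundary. We show that in each dimension $d\geq3$ this is false, even with an arbitrary power of $\log k$: there is a Lipschitz domain, smooth except at one point, on which the norm exceeds $k^{1/2}\exp\big(\frac25\sqrt{\log k/\log\log k}\big)$ along a sequence $k\to\infty$. Both results also hold for the $L^2$ norm of the double-layer operator.

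\medskip\noindent\textbf{Keywords:} Helmholtz equation, layer-potential operators, high frequency, Lipschitz domain, Fourier restriction.

\medskip\noindent\textbf{AMS Subject Classifications:} 31B10, 35J05, 42B20, 65R20.
\end{abstract}

\section{Introduction}

\subsection{Statement of the main results}

Throughout, $\Omega\subset\R^d$, $d\ge2$, is a bounded Lipschitz open set with outward normal $n$ and surface measure $\sigma$. The outgoing fundamental solution of the Helmholtz equation is
\[
\Phi_k(x):=\frac{\ri}{4}\Big(\frac{k}{2\pi|x|}\Big)^{(d-2)/2}H^{(1)}_{(d-2)/2}(k|x|).
\]
The single-layer and adjoint double-layer operators act on $f\in L^2(\pO)$ by
\[
S_kf(x):=\int_\pO\Phi_k(x-y)f(y)\rd\sigma(y),\qquad
D_k'f(x):=\mathrm{p.v.}\int_\pO n(x)\cdot\nabla\Phi_k(x-y)f(y)\rd\sigma(y).
\]
The double-layer operator $D_k$ is the transpose of $D_k'$, so the two have the same $L^2$ norm. The notation $a\lesssim b$ means $a\le Cb$ with $C$ independent of $k$.

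\begin{definition}[Piecewise $C^{1,\omega}$]
A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$, normalised so that $\omega(1)\ge1$. We call $\pO$ \emph{piecewise $C^{1,\omega}$} if it is contained in a finite union of rotated graphs of functions $\phi\in C^1(\R^{d-1})$ with $|\nabla\phi(p)-\nabla\phi(q)|\le\omega(|p-q|)$.
\end{definition}

No condition is placed on how the pieces meet. For $k\ge1$ put
\[
\Theta(k):=\sup_{k^{-1/2}\le\delta\le1}\ \omega(\delta)\int_\delta^1\frac{\omega(s)}{s}\rd s .
\]

\begin{theorem}[Bounds on piecewise $C^{1,\omega}$ boundaries]\label{thm:upper}
Let $\pO$ be piecewise $C^{1,\omega}$.

\noindent(a) There is $C>0$ such that, for all $k\ge1$,
\[
\|S_k\|_\LH+k\|S_k\|_\LL+\|D_k\|_\LL\lesssim k^{1/2}\re^{C\Theta(k)}.
\]
(b) If $\omega(s)=O\big((\log 1/s)^{-1/2}\big)$ as $s\to0$, then, for all $k\geq 1$,
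\begin{equation}\label{eq:sharp}
\|S_k\|_\LH+k\|S_k\|_\LL+\|D_k\|_\LL\lesssim k^{1/2}.
\end{equation}
\end{theorem}

Since $\omega(\delta)^2\log(1/\delta)\le\int_\delta^1\omega(s)^2s^{-1}\rd s$, Part (b) covers every square-Dini modulus, and hence every Dini or H\"older modulus. By duality and interpolation, the $L^2\to H^1$ bounds also hold from $H^{s-1/2}(\pO)$ to $H^{s+1/2}(\pO)$ for $|s|\le1/2$.

All three norms in \eqref{eq:sharp} are finite on every Lipschitz boundary, so one would like to drop the remaining regularity hypothesis. Our second result shows that this is impossible.

\begin{theorem}[Super-logarithmic loss on a Lipschitz boundary]\label{thm:lower}
Let $d\ge3$. There exist a bounded Lipschitz domain $\Omega\subset\R^d$, with connected exterior and with $\pO$ of class $C^\infty$ away from one point, and a sequence $k\to\infty$ along which each of
\[
\|S_k\|_\LH,\qquad k\|S_k\|_\LL,\qquad \|D_k\|_\LL
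\]
is at least
\[
k^{1/2}\exp\bigg(\frac25\sqrt{\frac{\log k}{\log\log k}}\bigg).
\]
In particular, none of them is $O(k^{1/2}(\log k)^N)$ for any $N$.
\end{theorem}

\begin{remark}[Comparison to previous results]
Part (a) of the main theorem of Galkowski and Spence \cite{GSp} gives $\|S_k\|_{L^2\to H^1}\lesssim k^{1/2}\log k$ when $\pO$ is piecewise $C^\infty$. It builds on the $L^2\to L^2$ bounds of \cite{GSm} and \cite[Appendix A]{HT}, and its authors suggest that piecewise $C^{1,1}$ should suffice. Theorem \ref{thm:upper}(b) removes the logarithm under a much weaker hypothesis.

For Lipschitz boundaries in dimensions $d=2,3$, the bound $\|S_k\|_{L^2\to H^1}\lesssim k^{(d-1)/2}$ is proved in \cite{GLMS}; for $L^2\to L^2$ bounds see \cite{CGLL,CS}. Thus the restriction $d\ge3$ in Theorem \ref{thm:lower} is necessary. The examples in \cite{HT,GSp} give growth $k^{1/2}$ for $k\|S_k\|_{L^2\to L^2}$ and $k^{1/4}$ for $\|D_k\|_{L^2\to L^2}$. Our upper bound on $D_k$ is of interest only for rough boundaries, since $\|D_k\|_{L^2\to L^2}\lesssim k^{1/4}\log k$ for piecewise smooth ones \cite{HT}.
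\end{remark}

\begin{remark}[Sharpness, and what is not proved]
If $\pO$ contains a line segment and is $C^2$ near it, then $\|S_k\|_{L^2\to H^1}\gtrsim k^{1/2}$ \cite[Lemma 3.1]{GSp}, so \eqref{eq:sharp} is sharp. We do not decide whether \eqref{eq:sharp} holds on every $C^1$ boundary, nor do we determine the largest possible loss on Lipschitz boundaries. We also do not consider the bounds in \cite{GSp} for curved boundaries, or those for $D_k$ from $L^2$ to $H^1$.
\end{remark}

\begin{remark}[The ideas behind the two theorems]
Theorem \ref{thm:upper} reduces to an estimate for the Fourier transform between two graphs. One is a piece of $\pO$ of size $k^{-1/2}$, and the other is the set of directions in which the rest of $\pO$ is seen from that piece. The loss at each scale is the \emph{product} of their deviations from flatness. This gives the product in $\Theta$, and is why no Dini condition is needed.

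For Theorem \ref{thm:lower} we use the $2^r$ points $\prod_{j=1}^r(1\pm\ri j/B)$, which lie on one circle. The corresponding plane waves are in phase on a set whose base-$B$ digits point alternately along the two coordinate axes. This set fits on a Lipschitz graph once a quarter of the values of each digit are discarded. The net gain is $2^r(3/4)^r$, and the construction requires $\log k\approx 2r^2\log r$.
\end{remark}

\subsection{Motivation}

The operator $\frac12I+D_k'-\ri kS_k$ is the standard means of solving sound-soft scattering problems by boundary elements. Its norm, and the smoothing properties of its constituents, enter the $k$-explicit error estimates and iteration counts in \cite{GLMS,GMS}. Lipschitz domains are the usual setting for these methods, which makes it important to know how far the growth rates found for polyhedra and smooth obstacles persist. By Theorem \ref{thm:upper}(b), the above operator has norm $O(k^{1/2})$ on boundaries that are barely better than piecewise $C^1$. By Theorem \ref{thm:lower}, the corresponding bounds on $S_k$ and $D'_k$ are not available for general Lipschitz obstacles in $\R^3$.

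\subsection{Discussion of the results in the context of Fourier restriction}

Following \cite{GSm,HT,GSp}, we relate $S_k$ to spherical averages of
\[
\widehat{f\sigma}(\xi):=\int_\pO\re^{-\ri x\cdot\xi}f(x)\rd\sigma(x).
\]
Those papers bound the averages by restriction theorems for quasimodes, such as those of \cite{BGT}. We prove the required bound directly, using two classical devices: freezing one variable, as in the Carleson--Sj\"olin argument (see \cite[Chapter IX]{St}), and decomposing at the wave-packet scale $k^{-1/2}$. The related problem of spherical averages of $\widehat{1_\Omega}$ is studied by Iosevich, Merlo, and Mourgoglou \cite{IMM}, in classes that include a Dini hypothesis on the normal.

For general fractal measures, upper bounds on spherical averages are proved in \cite{DZ}. Examples built from lattice points on spheres appear in \cite{IR,LR}. Du \cite{Du} combined such examples with Knapp's example in the remaining variables, in the spirit of \cite{Bo}, and we borrow this product structure. The measures in those examples concentrate near lattices, and Lipschitz graphs meet too small a part of a lattice for them to be used here. We instead use a ``Venetian blind'' set, of a kind familiar from geometric measure theory. Producing points on a circle by conjugating Gaussian factors is also classical (see, e.g., \cite{CG}). The point of \S\ref{sec:lower} is that these two structures can be matched.

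\subsection{Outline of the paper}

Theorem \ref{thm:upper} is proved in \S\ref{sec:upper} and Theorem \ref{thm:lower} in \S\ref{sec:lower}. The two sections are independent.

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

We set $\Theta(\lambda):=0$ for $\lambda<1$ and write $E(\lambda):=\re^{C\Theta(\lambda)}$ for a sufficiently large fixed $C$. Concavity gives $\omega(As)\le A\omega(s)$ for $A\ge1$, and $\omega(s)\ge\min(s,1)$. Directly from its definition, $\Theta$ is nondecreasing and $\Theta(A\lambda)\le\Theta(\lambda)+\omega(1)^2\log A$. Hence
\begin{equation}\label{eq:growth}
E(A\lambda)\le A^CE(\lambda)\qquad(A\ge1).
\end{equation}

\subsection{The Fourier transform between two graphs}

\begin{lemma}\label{lem:key}
Let $m\ge1$ and $I_0:=[-\frac12,\frac12]^m$. Let $A:I_0\to\R$ have Lipschitz constant at most $\alpha>0$, and let $b\in C^1(\R^m)$ be real with $\alpha\|\nabla b\|_\infty\le1/4$. Put
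\[
Tf(\xi):=\int_{I_0}\re^{\ri(y\cdot\xi+A(y)b(\xi))}f(y)\rd y,\qquad
\beta_l:=\sup_{|\xi-\xi'|\le2^l}|\nabla b(\xi)-\nabla b(\xi')|.
\]
Then, for every integer $L\ge0$, with $C$ depending only on $m$,
\[
\int_{|\xi|\le2^L}|Tf|^2\rd\xi\le C\exp\Big(C\alpha\sum_{l=0}^{L-1}\beta_l\Big)\|f\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
Replacing $(A,b)$ by $(A/\alpha,\alpha b)$, we may take $\alpha=1$. Let $w(\xi):=(1+|2^{-L}\xi|^2)^{-m}$, so that $|\nabla w|\le C2^{-L}w$. For $0\le j\le L$, let $N_j$ be the best constant in $\int|Tf|^2w\le N_j\|f\|^2$ for $f$ supported in a dyadic subcube of $I_0$ of side $2^{-j}$. We claim that
\begin{equation}\label{eq:rec}
N_j\le C+C\sum_{l=j}^{L-1}\gamma_lN_{l+1},\qquad\gamma_l:=\beta_l+2^{l-L}.
\end{equation}
If $M_j$ denotes the right-hand side, then \eqref{eq:rec} gives $M_j\le(1+C\gamma_j)M_{j+1}$. Thus $N_0\le C\exp(C\sum\gamma_l)$, which proves the lemma.

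To prove \eqref{eq:rec}, let $Z(y):=(y,A(y))$. For $h=(h',h'')\in\R^m\times\R$ let $\varphi(h,\xi):=h'\cdot\xi+h''b(\xi)$. Then
\[
\int|Tf|^2w=\iint K\big(Z(y)-Z(\tilde y)\big)f(y)\overline{f(\tilde y)}\rd y\rd\tilde y,\qquad K(h):=\int\re^{\ri\varphi(h,\xi)}w(\xi)\rd\xi,
\]
and only those $h$ with $|h''|\le|h'|\le\sqrt m\,2^{-j}$ occur. Take $\chi\in C_c^\infty(\R^m)$ equal to $1$ for $|h'|\le\sqrt m$, and $\chi_1\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. With $\psi(h):=(\chi(h')-\chi(2h'))\chi_1(h''/|h'|)$, we have for these $h$
\[
1=\chi(2^Lh')+\sum_{l=j}^{L-1}\psi(2^lh).
\]
Since $|K|\le C2^{Lm}$, the first term contributes at most $C\|f\|^2$ by Schur's test.

Fix $l$, and let $P$ be a mollification of $\nabla b$ at scale $2^l$. Then $|P|\le1/4$, $|P-\nabla b|\le\beta_l$, and $|\nabla P|\le C2^{-l}\beta_l$. On the support of $\psi(2^lh)$ we have $q:=|h'|^2+h''\,h'\cdot P(\xi)\ge|h'|^2/2$, and
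\[
\re^{\ri\varphi}=\frac{h'\cdot\nabla_\xi\re^{\ri\varphi}}{\ri q}+\frac{h''\,h'\cdot(P-\nabla b)}{q}\,\re^{\ri\varphi}.
\]
One integration by parts gives $\psi(2^lh)K(h)=\int\re^{\ri\varphi}a_l(2^lh,\xi)w\rd\xi$, where
\[
a_l(2^lh,\xi):=\psi(2^lh)\bigg(\frac{\ri\,h'\cdot\nabla w}{qw}-\frac{\ri\,h'\cdot\nabla_\xi q}{q^2}+\frac{h''\,h'\cdot(P-\nabla b)}q\bigg).
\]
The three terms in the bracket are homogeneous in $h$ of degrees $-1$, $-1$, and $0$. Therefore $a_l(\cdot,\xi)$ has fixed compact support, and each of its derivatives is $O(\gamma_l)$ uniformly in $\xi$. Its Fourier transform in the first variable is thus bounded by $C\gamma_l(1+|\mu|)^{-m-2}$.

Split $f=\sum f_I$ over dyadic cubes of side $2^{-l-1}$. Because of the cutoff $\psi$, each $I$ interacts with $O(1)$ cubes $I'$; we write $I\sim I'$ for these. By Fourier inversion, the $l$th term contributes at most
\[
C\gamma_l\int_{\R^{m+1}}(1+|\mu|)^{-m-2}\sum_{I\sim I'}\int\big|T(\re^{\ri2^l\mu\cdot Z}f_I)\big|\,\big|T(\re^{\ri2^l\mu\cdot Z}f_{I'})\big|\,w\rd\xi\rd\mu .
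\]
By Cauchy--Schwarz this is at most $C\gamma_lN_{l+1}\|f\|^2$, and \eqref{eq:rec} follows.
\end{proof}

\subsection{An oscillatory integral operator on a graph}

We consider graphs $\Gamma\subset\R^d$ of functions $\phi\in C^1(\R^{d-1})$ with
\begin{equation}\label{eq:graph}
|\nabla\phi|\le\eps,\qquad|\nabla\phi(p)-\nabla\phi(q)|\le C\omega(|p-q|),
\end{equation}
where $\eps>0$ is a small constant depending only on $d$.

\begin{lemma}\label{lem:osc}
Assume \eqref{eq:graph}, and let $a$ range over a bounded set of smooth functions supported in $\{\frac12\le|x|\le2\}$. For $\lambda\ge1$, the operator on $L^2(\Gamma)$ with kernel $\re^{\pm\ri\lambda|x-y|}a(x-y)$ has norm at most $C\lambda^{-(d-2)/2}E(\lambda)$.
\end{lemma}

\begin{proof}
For $d=2$ this is Schur's test. Let $m:=d-2\ge1$ and $\delta:=\lambda^{-1/2}$. By conjugation we may take the plus sign.

\emph{Step 1: freezing a variable.} By a partition of unity, assume that $a$ is supported in a ball of radius $\eps$. If the operator is nonzero, this ball contains a difference of two points of $\Gamma$. After rotating the first $d-1$ coordinates, $a$ is therefore supported in $\{(x_1,W):\frac14\le|x_1|\le2,\ |W|\le4\eps\}$.

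Fix $t,s$ with $\tau:=|t-s|\in[\frac14,2]$. For $p,q\in\R^m$ and $W\in\R^{m+1}$ let
\[
X(p):=(p,\phi(t,p)),\qquad Y(q):=(q,\phi(s,q)),\qquad F(W):=\sqrt{\tau^2+|W|^2}.
\]
By Young's inequality in $t$ and $s$, it suffices to prove
\begin{equation}\label{eq:frozen}
\Big|\iint\re^{\ri\lambda F(X(p)-Y(q))}a\big(t-s,X(p)-Y(q)\big)f(p)g(q)\rd p\rd q\Big|\le C\delta^mE(\lambda)\|f\|\|g\|
\end{equation}
uniformly in $t,s$. We modify $F$ by multiplying the remainder $F-\tau-|W|^2/(2\tau)$ by a radial cutoff equal to $1$ for $|W|\le4\eps$ and to $0$ for $|W|\ge8\eps$. This does not change \eqref{eq:frozen}. Now $\tau\nabla^2F=\mathrm{Id}+O(\eps^2)$ everywhere, and all derivatives of $F$ of order at least two are bounded.

\emph{Step 2: linearising the phase.} Tile $\R^m$ by cubes $I$ of side $\delta$ with centres $p_I$. For $p\in I$ and $q\in J$ put
\[
U(p):=\frac{X(p)-X(p_I)}\delta,\qquad V(q):=\frac{Y(q)-Y(p_J)}\delta,\qquad v_{IJ}:=\frac{\nabla F(X(p_I)-Y(p_J))}{\delta}.
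\]
The functions $U,V$ are bounded, and only pairs with $|X(p_I)-Y(p_J)|\le C$ contribute. All sums below are over such pairs. By Taylor's theorem, the kernel in \eqref{eq:frozen} equals $\re^{\ri v_{IJ}\cdot(U-V)}K_{IJ}(U-V)$ on $I\times J$, where each derivative of $K_{IJ}$ is bounded on bounded sets, uniformly in $I,J,\lambda$.

Cut $K_{IJ}$ off outside a fixed ball and expand it in a Fourier series $\sum_\mu c_{IJ\mu}\re^{\ri\mu\cdot(U-V)}$ on a fixed cube. Then $\sum_\mu\sup_{I,J}|c_{IJ\mu}|\le C$. For each $\mu$, the unimodular factors $\re^{\ri\mu\cdot U}$ and $\re^{-\ri\mu\cdot V}$ can be absorbed into $f$ and $g$. By Cauchy--Schwarz in $(I,J)$, and the symmetry between $p$ and $q$, it is then enough to show that for each $I$
\begin{equation}\label{eq:packet}
\sum_J\Big|\int_I\re^{\ri v_{IJ}\cdot U(p)}f(p)\rd p\Big|^2\le C\delta^mE(\lambda)\|f\|_{L^2(I)}^2 .
\end{equation}

\emph{Step 3: the two graphs.} Let $\kappa:=\nabla_p\phi(t,p_I)$ and write $p=p_I+\delta y$ with $y\in I_0$. Then $U=(y,\kappa\cdot y+A(y))$, where $A(0)=0$ and $A$ has Lipschitz constant at most $\alpha:=\min(2\eps,C\omega(\delta))$. Write
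\[
\nabla F(X(p_I)-Y(q))=:(G'(q),G''(q))\in\R^m\times\R,\qquad\Xi:=G'+G''\kappa .
\]
Then $\tau\nabla\Xi=-\mathrm{Id}+O(\eps)$ and $\nabla G''=O(\eps)$, and both derivatives have modulus of continuity $C\omega$. For small $\eps$, the map $\Xi$ is therefore a bi-Lipschitz $C^1$ diffeomorphism of $\R^m$. The function $b(\xi):=\delta^{-1}G''(\Xi^{-1}(\delta\xi))$ satisfies
\[
\|\nabla b\|_\infty\le1,\qquad\alpha\|\nabla b\|_\infty\le\tfrac14,\qquad\beta_l\le C\omega(2^l\delta).
\]
The points $\xi_J:=\delta^{-1}\Xi(p_J)$ are separated by a constant $c>0$ and satisfy $|\xi_J|\le C/\delta$. Moreover $v_{IJ}\cdot U=y\cdot\xi_J+A(y)b(\xi_J)$. In the notation of Lemma \ref{lem:key}, \eqref{eq:packet} has become
\begin{equation}\label{eq:discrete}
\sum_J|Tf(\xi_J)|^2\le CE(\lambda)\|f\|^2_{L^2(I_0)}.
\end{equation}

If $|\xi-\xi_J|\le c/2$, the kernels of $T$ at $\xi_J$ and at $\xi$ differ by a factor $\re^{\ri z\cdot Z(y)}$, where $|z|\le C$ and $Z(y)=(y,A(y))$. Expanding this factor in a Fourier series in $Z$, as in Step 2, gives
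\[
|Tf(\xi_J)|\le C\sum_\mu(1+|\mu|)^{-m-2}\,|T(\re^{\ri\mu\cdot Z}f)(\xi)|.
\]
We take the $L^2$ norm over the union of the disjoint balls $|\xi-\xi_J|<c/2$ and apply Lemma \ref{lem:key} with $2^L$ a large multiple of $1/\delta$. This proves \eqref{eq:discrete}, because
\[
\alpha\sum_{l<L}\beta_l\le C\omega(\delta)\Big(1+\int_\delta^1\frac{\omega(s)}s\rd s\Big)\le C+C\Theta(\lambda).\qedhere
\]
\end{proof}

\subsection{Spherical averages}

From now on $\chi\in C_c^\infty(\R^d)$ is radial, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$, and $\psi(x):=\chi(x)-\chi(2x)$. We use the standard expansion
\begin{equation}\label{eq:bessel}
\int_{\Sph}\re^{\ri x\cdot\theta}\rd\theta=\sum_\pm\re^{\pm\ri|x|}a_\pm(|x|),\qquad|a_\pm^{(j)}(t)|\le C_jt^{-(d-1)/2-j}\quad(t\ge\tfrac14).
\end{equation}

\begin{lemma}\label{lem:sph}
Let $\pO$ be piecewise $C^{1,\omega}$, and let $f\in L^2(\pO)$ be supported in a ball of radius $\ell\le C$. Then, for all $\lambda>0$,
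\[
\lambda^{d-1}\int_{\Sph}|\widehat{f\sigma}(\lambda\theta)|^2\rd\theta\le C(\lambda\ell)^{1/2}E(\lambda)\|f\|^2_{L^2(\pO)}.
\]
\end{lemma}

\begin{proof}
For $\lambda\ell\le1$ this follows from Cauchy--Schwarz, so let $\lambda\ell>1$.

Near any of its points, each graph covering $\pO$ can be rewritten as a graph over its tangent plane. Cutting off the new graph function at a sufficiently small scale gives a function satisfying \eqref{eq:graph}; here we use the concavity of $\omega$. By compactness and the triangle inequality, we may therefore assume that $f$ is supported on one graph $\Gamma$ as in \eqref{eq:graph}.

The left-hand side is the quadratic form of the kernel $\lambda^{d-1}\int\re^{\ri\lambda(x-y)\cdot\theta}\rd\theta$. Decompose this kernel with the cutoffs $\chi(\lambda(x-y))$ and $\psi((x-y)/\rho)$, where $\rho=2^j/\lambda\le4\ell$ and $j\ge1$. The first piece has norm $O(1)$ by Schur's test. The dilated graphs $\rho^{-1}\Gamma$ satisfy \eqref{eq:graph} uniformly. By \eqref{eq:bessel}, Lemma \ref{lem:osc}, and \eqref{eq:growth}, the piece at scale $\rho$ has norm at most
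\[
C(\lambda\rho)^{d-1}(\lambda\rho)^{-(d-1)/2}(\lambda\rho)^{-(d-2)/2}E(\lambda\rho)\le C(\lambda\rho)^{1/2}E(\lambda).
\]
Summing over $\rho$ gives the result.
\end{proof}

\subsection{Proof of Parts (a) and (b)}

Write $\Phi_k=K_0+\sum_\ell K_\ell$, where $K_0(x):=\chi(kx)\Phi_k(x)$ and $K_\ell(x):=\psi(x/\ell)\Phi_k(x)$ for $\ell=2^j/k$, $j\ge1$. Only $\ell\le2\operatorname{diam}\Omega$ matters. For a kernel $K$, let $[K]$ denote the norm on $L^2(\pO)$ of $f\mapsto K*(f\sigma)$, with a principal value where necessary.

We use two classical facts about Lipschitz boundaries \cite{CMM,Ve}. First, the singular integral with kernel $x/|x|^d$ and all its truncations are uniformly bounded on $L^2(\pO)$. Second, the surface gradient of $S_kf$ is the tangential part of $\mathrm{p.v.}\,\nabla\Phi_k*(f\sigma)$. The normal part is $D_k'f$, so it suffices to bound $k[\Phi_k]+[\nabla\Phi_k]$.

\paragraph{The near field.} By the small-argument expansion of the Hankel function, $\nabla K_0$ is a constant multiple of $x|x|^{-d}1_{|x|<1/k}$ plus a term that is $O(k|x|^{2-d}1_{|x|\le2/k})$. Applying Schur's test to this term and to $K_0$, we get $k[K_0]+[\nabla K_0]\le C$.

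\paragraph{The far field.} By the large-argument expansion,
\[
K_\ell(x)=k^{d-2}(k\ell)^{-(d-1)/2}\re^{\ri k|x|}a(x/\ell),
\]
with $a$ radial and as in Lemma \ref{lem:osc}. It follows that, for every $N$,
\begin{equation}\label{eq:mult}
(k+|\xi|)\,|\widehat{K_\ell}(\xi)|\le C_N\,\ell\,\big(1+\ell\big||\xi|-k\big|\big)^{-N}.
\end{equation}
Indeed, for $|\xi|\le k/2$ the phase $k|x|-x\cdot\xi$ is nonstationary. For $|\xi|\ge k/2$ one uses polar coordinates and \eqref{eq:bessel}, integrates by parts in the radial variable, and notes that $|\xi|/k\le1+\ell||\xi|-k|$.

Since $K_\ell$ is supported in $|x|\le2\ell$, it suffices to test it on pairs of functions supported in balls of radius $\ell$. Plancherel's theorem, \eqref{eq:mult}, Cauchy--Schwarz on each sphere $|\xi|=\lambda$, and Lemma \ref{lem:sph} give
\[
k[K_\ell]+[\nabla K_\ell]\le C_N\int_0^\infty\frac{\ell\,(\lambda\ell)^{1/2}E(\lambda)}{(1+\ell|\lambda-k|)^N}\rd\lambda\le C(k\ell)^{1/2}E(k),
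\]
where the last step uses \eqref{eq:growth} and a large $N$. The sum over $\ell$ is geometric, and Part (a) follows.

Under the hypothesis of Part (b), $\int_\delta^1\omega(s)s^{-1}\rd s=O((\log1/\delta)^{1/2})$ as $\delta\to0$. Hence $\Theta$ is bounded, and Part (b) follows from Part (a).\qed

\section{Failure of the bounds on Lipschitz boundaries: proof of Theorem \ref{thm:lower}}\label{sec:lower}

In this section $d\ge3$, and $c,C>0$ depend only on $d$. We identify $\R^2$ with $\mathbb C$, and $|\cdot|$ applied to a set denotes its $(d-1)$-dimensional measure. For a large integer $r$ put
\[
B:=20\,(r+1)!,\qquad M:=\tfrac34B,\qquad Q:=B^r .
\]
Since $B\ge16$, for every $l\geq1$ we have
\begin{equation}\label{eq:digits}
M(1+B+\dots+B^{l-1})\le\tfrac45B^l .
\end{equation}

\subsection{The directions}

For $\eta\in\{-1,1\}^r$ define
\[
P_\eta(z):=\prod_{j=1}^r(1+j\eta_jz)=1+\sum_{l=1}^rc_l(\eta)z^l,\qquad\xi_\eta:=P_\eta(\ri/B).
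\]
The $c_l(\eta)$ are integers, and
\begin{equation}\label{eq:coeff}
\sum_{l=1}^r|c_l(\eta)|\le\prod_{j=1}^r(1+j)=B/20 .
\end{equation}
Thus $|\xi_\eta-1|\le1/20$. The number $\rho:=|\xi_\eta|=\prod_j(1+j^2/B^2)^{1/2}$ is independent of $\eta$.

The roots of $P_\eta$ determine $\eta$. Hence, if $\eta\ne\eta'$, there is a least $l$ with $c_l(\eta)\ne c_l(\eta')$, and \eqref{eq:coeff} gives
\begin{equation}\label{eq:sep}
|\xi_\eta-\xi_{\eta'}|\ge B^{-l}-\tfrac{B}{10}B^{-l-1}\ge\tfrac9{10}Q^{-1}.
\end{equation}

With $c_0>0$ a small constant to be fixed below, let $\Sigma\subset\Sph$ consist of the points
\begin{equation}\label{eq:Sigma}
\theta=\Big(\sqrt{1-|w|^2}\;\re^{\ri\vartheta}\xi_\eta/\rho,\ w\Big)\in\mathbb C\times\R^{d-2},\qquad\eta\in\{-1,1\}^r,\quad|\vartheta|\le\frac{c_0}{Q^2},\quad|w|\le\frac{c_0}Q .
\end{equation}
By \eqref{eq:sep}, the $2^r$ pieces are disjoint. Surface measure on each piece is $\rd\vartheta\rd w$. Therefore
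\begin{equation}\label{eq:Sigmasize}
|\Sigma|\ge c\,2^rQ^{-d},\qquad\text{and}\qquad\theta_1\ge\tfrac12\ \text{ on }\Sigma .
\end{equation}

\subsection{The surface}

Let $\iota(l):=1$ for even $l$ and $\iota(l):=2$ for odd $l$, and let $e_1,e_2$ be the first two coordinate vectors. We start from one of the planar sets
\[
X_0:=[0,M]\times\{0\}\quad\text{(type I)},\qquad X_0:=\{0,\tfrac14,\tfrac12,\dots,M-\tfrac14\}\times[0,\tfrac18]\quad\text{(type II)}.
\]
Type I is used for $S_k$, and type II for $D_k$. Define
\begin{gather*}
X:=X_0+\Big\{\sum_{l=1}^{r-1}a_lB^le_{\iota(l)}:\ a_l\in\{0,1,\dots,M-1\}\Big\},\\
Z:=\big(X+3Q\{0,1,\dots,Q-1\}^2\big)\times[0,Q]^{d-2}\subset\R^d .
\end{gather*}
By \eqref{eq:digits}, $X\subset[0,Q]^2$. The set $Z$ contains $0$ and has diameter at most $CQ^2$. It is a finite union of flat $(d-1)$-dimensional boxes, to which $e_1$ is tangent for type I and normal for type II.

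\begin{lemma}[The waves are in phase on $Z$]\label{lem:phase}
If $c_0$ is small enough, then $\operatorname{dist}(\rho\,\theta\cdot x-x_1,\Z)\le1/10$ for all $x\in Z$ and $\theta\in\Sigma$.
\end{lemma}

\begin{proof}
Let $1\le l\le r$. We claim that $x_{\iota(l)}$ is within $B^{l-1}$ of a multiple of $B^l$. The translations by $3Q$ and the digits $a_j$ with $j\ge l$ contribute multiples of $B^l$. For $l=1$, what remains is at most $1/8$. For $l\ge2$, the digit $a_{l-1}$ belongs to the other coordinate, so what remains is at most $M(1+\dots+B^{l-2})\le B^{l-1}$. This proves the claim.

Since $\ri^l$ is real for even $l$ and imaginary for odd $l$,
\[
x_1\operatorname{Re}\xi_\eta+x_2\operatorname{Im}\xi_\eta-x_1=\sum_{l=1}^r\pm\,c_l(\eta)\,B^{-l}x_{\iota(l)} .
\]
Each $B^{-l}x_{\iota(l)}$ is within $1/B$ of an integer. By \eqref{eq:coeff}, the sum is within $1/20$ of an integer. Finally, for $\theta$ as in \eqref{eq:Sigma},
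\[
|\rho\,\theta\cdot x-x_1\operatorname{Re}\xi_\eta-x_2\operatorname{Im}\xi_\eta|\le CQ^2(|\vartheta|+|w|^2)+CQ|w|\le Cc_0,
\]
and we choose $c_0$ so that this is at most $1/20$.
\end{proof}

\begin{lemma}[$Z$ lies on a Lipschitz graph]\label{lem:lip}
Let $H$ be the hyperplane orthogonal to $(1,-1,1,0,\dots,0)$. Then $Z$ is contained in the graph over $H$ of a $40$-Lipschitz function, and $|Z|\ge\frac12(3/4)^rQ^{d+1}$.
\end{lemma}

\begin{proof}
We first show that every difference $u$ of two points of $X$ satisfies
\begin{equation}\label{eq:cone}
|u_1|+|u_2|\le9\,|u_1+u_2|.
\end{equation}
For two points of $X_0$, of either type, $|u_1|+|u_2|\le M$, and either $u_1=0$ or $|u_1|\ge2|u_2|$. This gives \eqref{eq:cone} when all the digits of the two points agree. Otherwise, let $l$ be the largest index at which the digits differ, and let $N\ge1$ be the absolute value of their difference. By \eqref{eq:digits},
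\[
|u_1+u_2|\ge(N-\tfrac45)B^l,\qquad|u_1|+|u_2|\le(N+\tfrac45)B^l,
\]
and \eqref{eq:cone} follows. This also shows that the $M^{r-1}$ translates of $X_0$ in $X$ are disjoint. Each has length at least $M/2$, so $|Z|\ge\frac12M^rQ^2Q^{d-2}$, as claimed.

Now let $u$ be a difference of two points of $Z$, and put
\[
\Pi u:=(u_1+u_2,\ u_2+u_3,\ u_4,\dots,u_d),\qquad p:=|\Pi u| .
\]
Then $|u_2|\le p+|u_3|$ and $|u_1|\le2p+|u_3|$. If the two points lie over the same translate of $X$, then \eqref{eq:cone} gives $|u_3|\le p+|u_2|\le10p$. If they do not, then
\[
2|u_3|\le2Q\le\max(|u_1|,|u_2|)\le2p+|u_3|,
\]
so $|u_3|\le2p$. In both cases $|u|\le20p$.

The map $\Pi$ has norm at most $2$ and vanishes on $H^\perp$. Hence $|u|$ is at most $40$ times the length of the orthogonal projection of $u$ onto $H$. Thus $Z$ is the graph of a $40$-Lipschitz function on a subset of $H$, and McShane's theorem extends this function to $H$ with the same constant.
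\end{proof}

Fix a compact set $Z'$ with $|Z'|\ge|Z|/2$ such that $Z'$ and $Z'+\frac14e_1$ both lie in the relative interiors of the boxes of $Z$. For type I, shorten each box by $1/4$ in the direction $e_1$ and shrink it slightly. For type II, discard the last segment in each copy of $X_0$ and shrink the remaining boxes slightly. By \eqref{eq:Sigmasize} and Lemma \ref{lem:lip},
\begin{equation}\label{eq:gain}
|\Sigma|\,|Z'|\ge c\,(3/2)^rQ .
\end{equation}

\subsection{The domain}

Let $\Omega_0$ be a bounded smooth convex domain whose boundary contains a neighbourhood of $0$ in $H$, and fix a unit vector $e\in H$. For each large $r$ set
\[
h:=r^{-3}Q^{-2},\qquad k_r:=2\pi\rho/h .
\]
Put $z:=e/r$ for type I and $z:=-e/r$ for type II, and consider the two sets $z+hZ$.

Each of these sets lies within distance $Cr^{-3}$ of $z$, on the graph over $H$ of a $40$-Lipschitz function vanishing at $z$. Multiply this function by a cutoff equal to $1$ on the ball of radius $Cr^{-3}$ about $z$ and supported in the double of that ball. The Lipschitz constant remains bounded independently of $r$. Then mollify with an even kernel at a very small scale. Such a mollification preserves affine functions. The resulting smooth graph therefore coincides with $z+hZ$ near the two sets
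\[
Y:=z+hZ'\qquad\text{and}\qquad Y+\tfrac h4e_1 .
\]

For $r_0$ large, the functions so obtained, for both types and all $r\ge r_0$, have disjoint supports that accumulate only at $0$. Their sum is Lipschitz, and it is smooth away from $0$. Its support and its supremum are as small as we wish. Let $\Omega$ be the domain obtained from $\Omega_0$ by replacing the flat part of the boundary near $0$ with the graph of this sum. Then $\Omega$ has the geometric properties stated in Theorem \ref{thm:lower}.

\subsection{The lower bounds}

Fix $r\ge r_0$ and one of the two types, and let $k:=k_r$. Define $f\in L^2(\pO)$ by
\[
f(z+hx):=\re^{2\pi\ri x_1}\quad(x\in Z'),\qquad f:=0\ \text{ outside }Y .
\]
Then $\|f\|^2=|Y|=h^{d-1}|Z'|$. By Lemma \ref{lem:phase}, for $\theta\in\Sigma$,
\[
|\widehat{f\sigma}(k\theta)|=h^{d-1}\Big|\int_{Z'}\re^{2\pi\ri(x_1-\rho\theta\cdot x)}\rd\sigma(x)\Big|\ge\cos(\pi/5)\,|Y| .
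\]
Since $kh\ge2\pi$, the bound \eqref{eq:gain} gives
\begin{equation}\label{eq:mass}
k^{d-1}\int_\Sigma|\widehat{f\sigma}(k\theta)|^2\rd\theta\ge c\,\Lambda\|f\|^2,\qquad\Lambda:=(3/2)^rQ .
\end{equation}

The imaginary part of the fundamental solution is
\[
\operatorname{Im}\Phi_k(x)=c_dk^{d-2}\int_{\Sph}\re^{\ri kx\cdot\theta}\rd\theta,\qquad c_d:=\frac{\pi}{2(2\pi)^d}.
\]
Hence $v:=(\operatorname{Im}\Phi_k)*(f\sigma)$ is smooth on $\R^d$. On $\pO$ we have $2\ri v=S_kf-\overline{S_k\bar f}$ and $2\ri\,\partial_nv=D_k'f-\overline{D_k'\bar f}$. With all norms taken on $\pO$, it follows that
\begin{equation}\label{eq:v}
\begin{gathered}
\|v\|_{L^2}\le\|S_k\|_{L^2\to L^2}\|f\|,\qquad\|v\|_{H^1}\le\|S_k\|_{L^2\to H^1}\|f\|,\\
\|\partial_nv\|_{L^2}\le\|D_k\|_{L^2\to L^2}\|f\| .
\end{gathered}
\end{equation}

First, by \eqref{eq:mass},
\[
k\int_\pO v\bar f\rd\sigma=c_dk^{d-1}\int_{\Sph}|\widehat{f\sigma}(k\theta)|^2\rd\theta\ge c\,\Lambda\|f\|^2 .
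\]
Thus $k\|S_k\|_{L^2\to L^2}\ge c\Lambda$.

Next let $g:=f(\cdot-\frac h4e_1)$. This function is supported on $Y+\frac h4e_1\subset\pO$, and it satisfies $\|g\|=\|f\|$ and $\widehat{g\sigma}(k\theta)=\re^{-\ri\pi\rho\theta_1/2}\widehat{f\sigma}(k\theta)$. Therefore
\[
-\operatorname{Re}\int_\pO\partial_{x_1}v\;\bar g\rd\sigma=c_dk^{d-1}\int_{\Sph}\theta_1\sin\Big(\frac{\pi\rho\theta_1}2\Big)|\widehat{f\sigma}(k\theta)|^2\rd\theta .
\]
Since $1\le\rho\le21/20$, the weight $\theta_1\sin(\pi\rho\theta_1/2)$ is nonnegative on $\Sph$, and it is at least $1/4$ on $\Sigma$. By \eqref{eq:mass}, the $L^2$ norm of $\partial_{x_1}v$ on the support of $g$ is at least $c\Lambda\|f\|$. On that set, $\partial_{x_1}$ is a tangential derivative for type I and, up to sign, the normal derivative for type II. Both types are present in $\pO$ with the same $k$, so \eqref{eq:v} gives $\|S_k\|_{L^2\to H^1}\ge c\Lambda$ and $\|D_k\|_{L^2\to L^2}\ge c\Lambda$.

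It remains to express $\Lambda$ in terms of $k=2\pi\rho\,r^3Q^2$. We have $\Lambda\ge c\,k^{1/2}r^{-3/2}(3/2)^r$. By Stirling's formula, $\log k=(2+o(1))r^2\log r$, and so $\log\log k=(2+o(1))\log r$. Hence
\[
r=(1+o(1))\sqrt{\log k/\log\log k}.
\]
Since $\log(3/2)>2/5$, Theorem \ref{thm:lower} follows by taking $r$ large.\qed

\begin{remark}[Restriction of quasimodes]
The restriction bound $\|u\|_{L^2(\pO)}\lesssim k^{1/4}\|u\|_{L^2(U)}$, with $U$ a ball containing $\overline\Omega$, is the main input in \cite{GSp}. It also fails on this boundary by more than any power of $\log k$. Indeed, $u(x):=\int_\Sigma\re^{\ri k(x-z)\cdot\theta}\rd\theta$ solves the Helmholtz equation, and Plancherel's theorem on the hyperplanes $x_1=\mathrm{const}$ gives $\|u\|^2_{L^2(U)}\lesssim k^{1-d}|\Sigma|$. By Lemma \ref{lem:phase}, $|u|\ge|\Sigma|/2$ on $Y$. Hence $\|u\|_{L^2(\pO)}^2\gtrsim\Lambda\|u\|_{L^2(U)}^2$ by \eqref{eq:gain}.
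\end{remark}

\end{document}
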